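\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title{Universal limit laws for exponential functionals\\ of L\'evy processes on a deterministic horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

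\begin{abstract}
Let $\xi$ be any L\'evy process with $\P(\xi_1>0)>0$, and let $I_t=\int_0^te^{-\xi_s}\D s$. We determine the behaviour, as $t\to\infty$, of the measures $y^{-a}\P(I_t\in\D y)$, with no assumption on moments, tails or domains of attraction. Let $\theta$ minimise $z\mapsto\E[e^{z\xi_1}]$ on $[0,\infty)$. If $\theta=0$, the normalised measures converge to the product factorisation that Minchev and Savov obtained for regularly varying tails. If $\theta>0$, their mass is of exact order $\P(\xi_t\ge0)/t$, and for non-lattice $\xi$ the factorisation acquires an independent inverse Beta factor. Convergence fails precisely when $\theta>0$ and $\xi$ is a lattice compound Poisson process with non-zero drift, in which case we identify the periodic limit. The range of $a$ is optimal apart from one endpoint. The proofs combine a Spitzer-type convolution identity, derived from Bernstein-gamma functions, with an anti-concentration inequality for L\'evy bridges.
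\end{abstract}

\tableofcontents

\section{Introduction and motivation}

For a real L\'evy process $\xi$, put
\[
I_t:=\int_0^te^{-\xi_s}\D s,\qquad t>0.
\]
Unless $\xi$ drifts to $+\infty$, the functional $I_t$ tends to infinity. One then asks how fast $\E[F(I_t)]$ decays when $F$ vanishes at infinity, and how $I_t$ is distributed on the rare event that it stays moderate. These questions govern the extinction of branching processes and the maxima of diffusions in L\'evy random environments, see \cite{LX,PPS}.

Minchev and Savov \cite{MS} treated processes with $\E[\xi_1]\in(-\infty,0)$ for which $\P(\xi_1>t)$ is regularly varying of index $-\alpha<-1$. For $a\in(0,1)$ they proved that $y^{-a}\P(I_t\in\D y)/\P(\xi_1>t)$ converges weakly, and that
\begin{equation}\label{eq:MS}
\Bc_{-a}I_t\xrightarrow[t\to\infty]{d}\Bc_{-a}I_{\phi_+}\times\Bc_{1-a}Y_{\phi_-}^{-1}.
\end{equation}
Here $\Bc$ denotes size-biasing, and the two independent factors come from the Wiener--Hopf factors of $\xi$. They asked whether \eqref{eq:MS} is universal. They also asked whether their tail assumption can be replaced by one on the ladder time exponent.

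We answer the first question for every L\'evy process with $\P(\xi_1>0)>0$. For all other processes $I_t\ge t$, and there is no limit. The answer depends on the minimiser $\theta$ of $\E[e^{z\xi_1}]$ over $z\geq0$.
\begin{itemize}
\item If $\theta=0$, then \eqref{eq:MS} holds with no further hypothesis. This covers all oscillating processes and all processes without positive exponential moments.
\item If $\theta>0$, the rate of decay is always $\P(\xi_t\ge0)/t$. For non-lattice $\xi$, relation \eqref{eq:MS} holds with shifted parameters and one more factor, the reciprocal of a Beta variable.
\item If $\theta>0$ and $\xi$ is lattice, a limit exists if and only if $\xi$ has no drift.
\end{itemize}
For processes with $\theta=0$ that drift to $-\infty$, we give a necessary and sufficient condition for the rate found in \cite{MS}. We also answer the second question for non-integer indices.

Section~\ref{sec:prelim} contains notation, the method and earlier work. The main results are in Section~\ref{sec:main}. Section~\ref{sec:tools} states the convolution identity and the ratio limit theorems behind them, and Section~\ref{sec:prooftools} proves these. The main results are proved in Section~\ref{sec:proofmain}, and three auxiliary lemmas in Section~\ref{sec:aux}.

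\section{Preliminaries, methodology, background, and remaining questions}\label{sec:prelim}

\subsection{Notation}
We write $\Lc f$ for the Laplace transform of a function or measure on $[0,\infty)$, and $\|m\|$ for the total mass of a measure. An eventually positive function $f$ is \emph{long-tailed} if $f(t+r)/f(t)\to1$ as $t\to\infty$, locally uniformly in $r$. Constants $c,C,\delta>0$ may change from line to line. For a positive random variable $X$, the law of $\Bc_bX$ is $y^b\P(X\in\D y)/\E[X^b]$. The symbol $\times$ denotes a product of independent variables.

The process $\xi$ is not killed. It has Gaussian coefficient $\sigma^2$ and L\'evy measure $\Pi$, and
\[
\Psi(z):=\log\E[e^{z\xi_1}]\in(-\infty,\infty],\qquad z\in\R.
\]
The same letter denotes the exponent at complex arguments. We put
\[
g_0(t):=\P(\xi_t\ge0),\qquad J_t:=e^{\xi_t}I_t=\int_0^te^{\xi_t-\xi_s}\D s.
\]
By time reversal, $(J_t,-\xi_t)$ has the law of the pair $(I_t,\xi_t)$ built from the dual process $-\xi$.

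Suppose that $\P(\xi_1>0)>0$. Then $\Psi$ has a unique minimiser $\theta$ on $[0,\infty)$. Set
\[
\rho:=-\Psi(\theta)\ge0,\qquad \theta_+:=\sup\{z\ge0:\Psi(z)<\infty\}\ge\theta .
\]
Let $\P^*$ be the Esscher transform with density $e^{\theta\xi_t+\rho t}$. Its exponent is $\Psi^*(z)=\Psi(\theta+z)+\rho$.

We call a L\'evy process \emph{balanced} if it is not deterministic and $\Psi\geq0$ on $\R$. If $\theta>0$, then $\xi$ is balanced under $\P^*$. If $\theta=0$, then $\xi$ is balanced or drifts to $+\infty$, because $\Psi(z)<0$ for some $z<0$ forces $\xi_t\to+\infty$.

We call $\xi$ \emph{lattice} if $\sigma=0$ and the support of $\Pi$ generates a group $H=h\Z$ with $h>0$. In that case $\xi_t-dt$ is a compound Poisson process with values in $H$, for some drift $d\in\R$. Otherwise we put $H=\R$, $h=1$, $d=0$. Let $\lambda_t$ be Lebesgue measure if $H=\R$, and $h$ times the counting measure on $dt+H$ if $H=h\Z$. These objects are the same under $\P$ and $\P^*$.

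\subsection{Bernstein-gamma functions and the limit measures}
We collect the facts that we use from \cite[Theorems 2.1, 2.4, 2.22, 4.1 and 4.7]{PS} and \cite[Section 2.2 and Lemma 4.1]{MS}.

To each non-zero Bernstein function $\phi$ corresponds a function $W_\phi$, analytic and zero-free on $\re z>0$, with $W_\phi(1)=1$ and $W_\phi(z+1)=\phi(z)W_\phi(z)$. Moreover,
\[
W_\phi(z)=\E[Y_\phi^{z-1}],\qquad \frac{\Gamma(z)}{W_\phi(z)}=\E[I_\phi^{z-1}],
\]
where $Y_\phi$ is a positive random variable and $I_\phi$ is the exponential functional of the possibly killed subordinator with exponent $\phi$.

For $q\ge0$, the Wiener--Hopf factors
\begin{align*}
\phi_+(q,z)&=\exp\int_0^\infty\E\big[e^{-t}-e^{-qt-z\xi_t};\,\xi_t\ge0\big]\frac{\D t}t,\\
\phi_-(q,z)&=\exp\int_0^\infty\E\big[e^{-t}-e^{-qt+z\xi_t};\,\xi_t<0\big]\frac{\D t}t
\end{align*}
are Bernstein functions of $z$, and $q-\Psi(z)=\phi_+(q,-z)\phi_-(q,z)$ on $i\R$. We write $W_{q,\pm}$ for their Bernstein-gamma functions and $\phi_\pm:=\phi_\pm(0,\cdot)$. For $z>-1$,
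\begin{equation}\label{eq:malm}
\log W_{q,\pm}(1+z)=z\log\phi_\pm(q,1)+\int_0^\infty e^{-qt}\,\E[u_z(\pm\xi_t);\pm\xi_t>0]\frac{\D t}t,
\end{equation}
where $u_z(y)=(e^{-zy}-1-z(e^{-y}-1))/(e^y-1)$. For $0<\re z<1$ put
\[
M_q(z):=\frac{\Gamma(1-z)W_{q,-}(z)}{W_{q,+}(1-z)},\qquad
\widehat M_q(z):=\frac{\Gamma(1-z)W_{q,+}(z)}{W_{q,-}(1-z)}.
\]
Then, for $q>0$ and $a\in(0,1)$,
\begin{equation}\label{eq:LT}
\int_0^\infty e^{-qt}\,\E[I_t^{-a}]\D t=\frac{M_q(a)}{\phi_+(q,0)},\qquad
\int_0^\infty e^{-qt}\,\E[J_t^{-a}]\D t=\frac{\widehat M_q(a)}{\phi_-(q,0)}.
\end{equation}
If $\xi$ drifts to $+\infty$, then $\E[I_\infty^{-a}]=\phi_-(0)M_0(a)$. If $\Psi(-\gamma)<\infty$ for some $\gamma>0$, then $\widehat M_0$ extends meromorphically to $0<\re z<1+\gamma$, and
\begin{equation}\label{eq:rec}
\widehat M_0(z+1)=\frac{\Psi(-z)}z\,\widehat M_0(z),\qquad 0<\re z<\gamma.
\end{equation}

We now define two measures on $(0,\infty)$. With all variables independent,
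\[
\int F\,\D\mu:=\E\big[Y_{\phi_-}^{-1}F(I_{\phi_+}/Y_{\phi_-})\big],\qquad
\int F\,\D\widehat\mu:=\E\big[Y_{\phi_+}^{-1}F(I_{\phi_-}/Y_{\phi_+})\big].
\]
Their transforms $M(z):=\int y^{-z}\mu(\D y)$ and $\widehat M(z):=\int y^{-z}\widehat\mu(\D y)$ equal $M_0(z)$ and $\widehat M_0(z)$ for $0<\re z<1$. For real $z$, the function $u_z$ has constant sign. So \eqref{eq:malm} and monotone convergence give
\begin{equation}\label{eq:q0}
M_q(a)\to M(a),\qquad \widehat M_q(a)\to\widehat M(a)\qquad\text{as }q\downarrow0,\text{ for }a\in(0,1).
\end{equation}
Whenever $M(a)<\infty$,
\begin{equation}\label{eq:mufact}
y^{-a}\mu(\D y)/M(a)\quad\text{is the law of}\quad\Bc_{-a}I_{\phi_+}\times\Bc_{1-a}Y_{\phi_-}^{-1}.
\end{equation}

Finally, $q\mapsto\phi_-(q,0)$ is the Laplace exponent of the descending ladder time, with strict ladder times in the compound Poisson case. Let $d_-$ be its drift, and let $N(t)$ be its killing rate plus the tail of its L\'evy measure at $t$. Then $N$ is non-increasing and
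\begin{equation}\label{eq:N}
d_-+\Lc N(q)=\frac{\phi_-(q,0)}q=\frac1{\phi_+(q,0)}.
\end{equation}

\subsection{Methodology}
The proof in \cite{MS} applies Tauberian theorems to \eqref{eq:LT}, and this is why it needs regular variation. We take the logarithmic derivative of \eqref{eq:LT} instead. It shows that $f(t)=\E[I_t^{-a}]$ solves the equation $tf(t)=(g*f)(t)$, where $g(t)=\E[G_a(\xi_t)]$ and $G_a$ is a smoothed version of $\one_{[0,\infty)}$. The function $N$ solves the same equation with $g_0$ in place of $g$.

The difference $g-g_0$ is controlled by the probability that $\xi_t$ is near the origin. For a balanced process this probability decays more slowly than any exponential. We may therefore discard the exponentially unlikely event that the path has few jumps. On its complement, reshuffling the jump times shows that the process is near the origin at time $s\le t/2$ with probability $O(s^{-1/2})$, whatever its position at time $t$. Since $s^{-1/2}$ is integrable at infinity against $\D s/s$, the solutions of the two equations are asymptotically proportional. The same estimate gives a local limit theorem for $(I_t,J_t)$, which handles $\theta>0$ after an Esscher transform.

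\subsection{Background and previous results}
The survey \cite{survey} describes the area. For oscillating processes, weak convergence of the rescaled measures was proved under Spitzer's condition by Patie and Savov \cite[Theorem 2.20]{PS}. For a finite negative mean and a regularly varying tail, it is the theorem of \cite{MS} quoted above, which improved on Xu \cite{Xu21}. Theorem~\ref{thm:main}(1) removes the hypotheses of both results.

The case $0<\theta<\theta_+$ was studied by Palau, Pardo and Smadi \cite{PPS} and by Li and Xu \cite{LX}, who found the rate $t^{-3/2}e^{-\rho t}$ for restricted classes of functions $F$. Li and Xu assume that $\xi$ is non-lattice. They express the limit through two independent conditioned processes, one at each end of $[0,t]$, and the same structure appears in \eqref{eq:main2}. Xu \cite{Xu23} treats random walks with $\theta=\theta_+>0$, under a domain of attraction condition or local regular variation, and records the corresponding problem for L\'evy processes as open. Theorem~\ref{thm:main}(2) covers it without such conditions.

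Several of our tools have classical roots. Proposition~\ref{prop:ratio}(1)--(2) is a continuous-time form of Stone's ratio limit theorem \cite{Stone}; we include a proof. Lemma~\ref{lem:volt}(2) is a standard type of argument for subexponential densities, going back to \cite{CNW}. Denisov and Shneer \cite{DS} used subexponentiality of $\P(\xi_t\ge0)/t$ to find the tails of passage times. The key inequality \eqref{eq:key} was suggested by the stick-breaking description of the convex minorant \cite{PUB}, where it corresponds to merging two faces. Theorem~\ref{thm:local} is related to the local limit theorem on the affine group of Le Page and Peign\'e \cite{LP}, which requires moment conditions.

\subsection{Remaining questions}
We do not treat the single exponent $a=1+\theta_+$, nor convergence in total variation. Corollary~\ref{cor:rate}(3) gives an explicit rate only for non-integer indices, although the limit theorem itself has no such restriction.

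\section{Main results on exponential functionals}\label{sec:main}

Throughout this section $\xi$ is any L\'evy process with $\P(\xi_1>0)>0$. The objects $\phi_\pm$, $\mu$, $\widehat\mu$, $M$ and $\widehat M$ are those of $\xi$ under $\P^*$. Recall that $\P^*=\P$ when $\theta=0$. The proofs are in Section~\ref{sec:proofmain}.

\begin{theorem}\label{thm:main}
Let $\theta<a<1+\theta_+$, and let $F$ be a continuous function on $(0,\infty)$ such that $y^aF(y)$ is bounded. Then the following limits exist and are finite.
\begin{enumerate}
\item If $\theta=0$, then
\begin{equation}\label{eq:main1}
\lim_{t\to\infty}\frac{\E[F(I_t)]}{N(t)}=\int F\,\D\mu .
\end{equation}
\item Let $\theta>0$. If $\xi$ is lattice with $d\ne0$, restrict $t$ to a progression $t_0+(h/|d|)\mathbb N$. In all cases $\lambda:=\lambda_t$ is then independent of $t$. With $C_\lambda:=\int_{[0,\infty)}e^{-\theta x}\lambda(\D x)$,
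\begin{equation}\label{eq:main2}
\lim_{t\to\infty}\frac{t\,\E[F(I_t)]}{\P(\xi_t\ge0)}=\frac1{C_\lambda}\iiint e^{-\theta x}F(u+e^{-x}v)\,\lambda(\D x)\mu(\D u)\widehat\mu(\D v).
\end{equation}
In particular, if $\xi$ is non-lattice and $B$ denotes the Beta function,
\[
\E[I_t^{-a}]\sim\theta\,B(a-\theta,\theta)\,M(a-\theta)\,\widehat M(\theta)\,\frac{\P(\xi_t\ge0)}t .
\]
\end{enumerate}
\end{theorem}

The next theorem describes the size-biased laws.

\begin{theorem}\label{thm:fact}
Let $\theta<a<1+\theta_+$ and $\beta:=a-\theta$.
\begin{enumerate}
\item If $\theta=0$, then \eqref{eq:MS} holds.
\item If $\theta>0$ and $\xi$ is non-lattice, then, with $U_{\beta,\theta}$ a Beta$(\beta,\theta)$ variable,
\[
\Bc_{-a}I_t\xrightarrow[t\to\infty]{d}U_{\beta,\theta}^{-1}\times\Bc_{-\beta}I_{\phi_+}\times\Bc_{1-\beta}Y_{\phi_-}^{-1}.
\]
\item If $\theta>0$ and $\xi$ is lattice, then $\Bc_{-a}I_t$ converges in law as $t\to\infty$ if and only if $d=0$.
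\end{enumerate}
If instead $0<a\le\theta$, then $\Bc_{-a}I_t\to\infty$ in probability.
\end{theorem}

\begin{remark}
For $a>1+\theta_+$ one has $\E[I_t^{-a}]=\infty$, by \cite[Theorem 2.18]{PS}. So the range of $a$ is optimal, except possibly for its upper endpoint.

The moments of order $-a$ with $0<a\le\theta$ are also covered. Indeed, $\E[I_t^{-a}]=e^{t\Psi(a)}\E^{(a)}[J_t^{-a}]$, where $\P^{(a)}$ is the Esscher transform with parameter $a$. Under $\P^{(a)}$, the process $-\xi$ has exponent $\Psi(a-z)-\Psi(a)$. This is non-negative for $z\ge0$ and finite at $z=a$, so Theorem~\ref{thm:main}(1) applies to $-\xi$.
\end{remark}

It remains to understand $N$. The first corollary shows that it is the order of the survival probability.

\begin{corollary}\label{cor:surv}
Let $\xi$ be balanced, and let $V$ be the renewal function given by $\int_{[0,\infty)}e^{-zx}V(\D x)=1/\phi_-(z)$. Then $\P(\inf_{s\le t}\xi_s\ge-x)\sim V(x)N(t)$ at every continuity point $x>0$ of $V$.
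\end{corollary}

For a positive function $g$, consider the condition
\begin{equation}\label{eq:S}
\lim_{K\to\infty}\limsup_{t\to\infty}\frac1{g(t)}\int_K^tg(s)g(t-s)\frac{\D s}s=0.
\end{equation}

\begin{corollary}\label{cor:rate}
Suppose that $\theta=0$ and that $\xi$ drifts to $-\infty$.
\begin{enumerate}
\item We have $N(t)\sim\P(\xi_t\ge0)/(t\phi_+(0))$ if and only if $g_0$ satisfies \eqref{eq:S}.
\item This is so whenever $\sup_{t/2\le s\le t}g_0(s)=O(g_0(t))$, and in particular whenever $g_0$ is regularly varying.
\item Suppose that $(-1)^{n+1}\partial_q^n\phi_+(q,0)\sim q^{\gamma-1}\ell(1/q)$ as $q\downarrow0$, where $n\ge1$, $\gamma\in(0,1)$ and $\ell$ is slowly varying. Then
\[
N(t)\sim\frac{t^{-n-\gamma}\ell(t)}{\Gamma(1-\gamma)\phi_+(0)^2}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Under the hypotheses of \cite{MS} we have $\theta=\theta_+=0$ and $g_0(t)\sim t\,\P(\xi_1>t)/|\E[\xi_1]|^\alpha$; see the beginning of the proof of \cite[Theorem 3.1]{MS}. That theorem is therefore a special case of Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:rate}(2). Part (3) addresses the first open problem of \cite{MS}, and Theorem~\ref{thm:fact} the second.
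\end{remark}

\section{A convolution identity and ratio limit theorems}\label{sec:tools}

In this section and the next there is no change of measure: $\mu$, $\widehat\mu$, $M$ and $\widehat M$ belong to the process under discussion.

For a bounded measurable $g\ge0$ on $(0,\infty)$, define a measure $m_g$ on $[0,\infty)$ by
\[
\Lc m_g(q)=\exp\int_0^\infty(e^{-qt}-e^{-t})g(t)\frac{\D t}t,\qquad q>0.
\]
Thus $e^{-t}m_g(\D t)$ is the driftless infinitely divisible law with L\'evy density $e^{-t}g(t)/t$. Clearly $m_{g+g'}=m_g*m_{g'}$. Differentiation in $q$ shows that $m_g$ has on $(0,\infty)$ the density $m_g(t)$ given by
\begin{equation}\label{eq:volt}
t\,m_g(t)=\int_{[0,t)}g(t-s)\,m_g(\D s).
\end{equation}
By \eqref{eq:N}, $m_{g_0}(\D t)=d_-\delta_0(\D t)+N(t)\D t$.

For $a\in(0,1)$ put
\[
G_a(x):=\frac{e^x-e^{ax}}{e^x-1},\qquad G_a(0):=1-a.
\]
This function is increasing, since $1-G_a$ is a difference quotient of the concave function $s^a$, evaluated at $s=e^x$. It satisfies
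\begin{equation}\label{eq:G}
(1-a)\min(1,e^{ax})\le G_a(x)\le\min(1,e^{ax}),\qquad 1-G_a(x)\le e^{-(1-a)x}\quad(x\geq0).
\end{equation}

\begin{proposition}\label{prop:id}
Let $\xi$ be any L\'evy process, and let $\beta>0$, $w\ge0$ and $a:=\beta+w<1$. Put
\[
f(t):=\E[I_t^{-\beta}J_t^{-w}],\qquad g(t):=\E[e^{-w\xi_t}G_a(\xi_t)].
\]
Then $tf(t)=\int_0^tg(t-s)f(s)\D s$ for all $t>0$, and $f(t)\D t$ is a constant multiple of $m_g$. If $w>0$, then
\begin{equation}\label{eq:joint}
\Lc f(q)=\frac{\Gamma(1-a)}{\Gamma(1-\beta)\Gamma(1-w)}\,M_q(\beta)\widehat M_q(w),\qquad q>0.
\end{equation}
\end{proposition}

The case $w=0$ is a reformulation of \eqref{eq:malm} and \eqref{eq:LT}. For symmetric $\xi$, $w=0$ and $a=1/2$, we get $g\equiv1/2$. This agrees with the identity $\E[I_t^{-1/2}]=t^{-1/2}$ of \cite{PSS}.

For balanced $\xi$ define
\[
p(t):=\E[e^{-|\xi_t|}]\Big/\int e^{-|x|}\lambda_t(\D x).
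\]
This function is bounded, and it is bounded away from zero on bounded sets. The function $g_0$ is bounded away from zero on compact subsets of $(0,\infty)$, because $\P(\xi_t>0)$ is positive and lower semicontinuous there.

\begin{proposition}\label{prop:ratio}
Let $\xi$ be balanced.
\begin{enumerate}
\item If $k$ is Borel, almost everywhere continuous, and $|k(x)|\le Ce^{-c|x|}$, then
\[
\E[k(\xi_t)]=p(t)\Big(\int k\,\D\lambda_t+o(1)\Big),\qquad t\to\infty.
\]
\item The functions $p$ and $g_0$ are long-tailed, and $p(t)=o(g_0(t))$.
\item There are $s_0$ and $C$ such that, for $s_0\le s\le t/2$,
\[
p(s)\le\frac C{\sqrt s},\qquad p(s)p(t-s)\le\frac C{\sqrt s}\,p(t),\qquad p(s)g_0(t-s)\le\frac C{\sqrt s}\,g_0(t).
\]
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:comp}
Let $\xi$ be balanced. Let $k:\R\to[0,1]$ be Borel, with $k\ge c$ on $[0,\infty)$ and $|k(x)-\one_{[0,\infty)}(x)|\le Ce^{-c|x|}$. Put $g(t):=\E[k(\xi_t)]$. If $f$ is non-increasing and $f(t)\D t$ is a constant multiple of $m_g$, then
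\[
\lim_{t\to\infty}\frac{f(t)}{N(t)}=\lim_{q\downarrow0}\phi_+(q,0)\Lc f(q).
\]
Moreover, $N$ is long-tailed and $N(t)\sim m_{g_0}(t)$.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $\xi$ be balanced, and let $t\to\infty$ in such a way that $\lambda_t\to\lambda$ vaguely. Then, for $\beta,w>0$ with $\beta+w<1$,
\begin{equation}\label{eq:local}
\frac t{p(t)}\,\E[I_t^{-\beta}J_t^{-w}]\longrightarrow\iiint(u+e^{-x}v)^{-\beta}(e^xu+v)^{-w}\,\lambda(\D x)\mu(\D u)\widehat\mu(\D v)<\infty.
\end{equation}
\end{theorem}

\section{Proofs of the convolution identity and the ratio limit theorems}\label{sec:prooftools}

We use two lemmas, which are proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:mom}
Let $\gamma\ge0$ with $\Psi(\gamma)<\infty$, and let $0\le b<1+\gamma$. Then $\sup_{0<t\le1}\E[(I_t/t)^{-b}]<\infty$. Also, $\E[e^{\varepsilon\xi_1}I_1^{-(b-\varepsilon)}]<\infty$ for $0\le\varepsilon\le\min(\gamma,b)$.
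\end{lemma}

\begin{lemma}\label{lem:volt}
Let $g$ be measurable, bounded, and bounded away from zero on compact subsets of $(0,\infty)$.
\begin{enumerate}
\item If $g$ is long-tailed, then so is the density $m_g(\cdot)$.
\item Suppose that $g$ is within constant factors of a long-tailed function, that $\int_1^\infty g(s)\D s/s<\infty$, and that \eqref{eq:S} holds. Then $\|m_g\|<\infty$ and
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\frac1{g(t)}\int_{(K,t)}g(t-s)\,m_g(\D s)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
Apply Lemma~\ref{lem:mom} with $\gamma=0$ to $\xi$ and $-\xi$. Together with H\"older's inequality and uniform integrability, it shows that $f$ is continuous on $(0,\infty)$, bounded on $[1,\infty)$, and that $f(t)\sim t^{-a}$ as $t\downarrow0$. Hence
\begin{equation}\label{eq:qinf}
\Lc f(q)\sim\Gamma(1-a)q^{a-1},\qquad q\to\infty.
\end{equation}
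By \eqref{eq:G}, $g\le1$, so $g*f$ is continuous as well. The identity $tf=g*f$ is therefore equivalent to $-\partial_q\log\Lc f=\Lc g$. This in turn says that $f(t)\D t$ is a multiple of $m_g$.

\textbf{Case $w=0$.} Let $v_z(y):=ze^{-y}-u_z(y)=(1-e^{-zy})/(e^y-1)$, with $v_z(0)=z$. Differentiating \eqref{eq:malm} gives
\begin{align*}
\partial_q\log W_{q,+}(1+z)&=\int_0^\infty e^{-qt}\,\E[v_z(\xi_t);\xi_t\ge0]\D t,\\
\partial_q\log W_{q,-}(1+z)&=\int_0^\infty e^{-qt}\,\E[v_z(-\xi_t);\xi_t<0]\D t.
\end{align*}
Also $\partial_q\log\phi_+(q,0)=\Lc g_0(q)$. Now $1+v_{-a}(x)=G_a(x)$ for $x\ge0$, and $-v_{a-1}(-x)=G_a(x)$ for $x<0$. So \eqref{eq:LT} yields $-\partial_q\log\Lc f=\Lc g$.

\textbf{Case $w>0$.} Here $f(t)=\E[e^{-w\xi_t}I_t^{-a}]$. If $\Psi(-w)<\infty$, apply the first case under the Esscher transform with parameter $-w$, and multiply the identity by $e^{t\Psi(-w)}$.

In general, remove from $\xi$ the jumps smaller than $-n$. The identity holds for the resulting process. Multiply it by $e^{-t\Pi((-\infty,-n))}$. Each of the three expectations in it then becomes the corresponding expectation for $\xi$, restricted to the event that no such jump occurs in the relevant time interval. Monotone convergence as $n\to\infty$ gives $tf=g*f$.

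Finally, a direct computation shows that
\[
e^{-wx}G_a(x)=G_\beta(x)+G_w(-x)-1.
\]
Comparing logarithmic derivatives, we see that $\Lc f(q)$ is a constant times $q$ times the Laplace transforms of $\E[I_t^{-\beta}]$ and $\E[J_t^{-w}]$. By \eqref{eq:qinf}, applied to all three functions, the constant is $\Gamma(1-a)/(\Gamma(1-\beta)\Gamma(1-w))$. Now \eqref{eq:joint} follows from \eqref{eq:LT} and $q=\phi_+(q,0)\phi_-(q,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Put $\chi_t(x):=\E[e^{-|x+\xi_t|}]$. Then $\chi_t(x+y)\le e^{|y|}\chi_t(x)$ and $\chi_t(0)\asymp p(t)$.

\textbf{Step 1: subexponential decay.} Since $\inf_\R\Psi=0$, the Legendre transform of $\Psi$ vanishes at $0$. Cram\'er's theorem on $\R$ needs no moment assumption \cite[Theorem 2.2.3]{DZ}. It gives $\P(|\xi_n|<\varepsilon n)=e^{-o(n)}$ for each $\varepsilon>0$. Since $\chi_{n+r}(0)\ge\chi_n(0)\chi_r(0)$, we conclude that
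\begin{equation}\label{eq:subexp}
p(t)=e^{-o(t)}.
\end{equation}

\textbf{Step 2: spatial shifts.} Call a family of random variables $(R_t)_{t\geq1}$ \emph{flat} if it is bounded in $L^2$ and $\P(|R_t-1|>\varepsilon)$ decays exponentially for each $\varepsilon>0$. By the Cauchy--Schwarz inequality, for each $\varepsilon>0$ there is then $\delta>0$ such that
\begin{equation}\label{eq:flat}
|\E[R_tX]-\E[X]|\le\varepsilon\E[X]+e^{-\delta t}
\end{equation}
for all large $t$ and all random variables $X\in[0,1]$.

If $\sigma>0$, take any $y\neq0$ and put $Y:=y$. If $\sigma=0$, take $y\ne0$ in the support of $\Pi$ and a small interval $A$ around $y$, bounded away from $0$. Let $Y$ be independent of $\xi$ with law $\Pi(\cdot\cap A)/\Pi(A)$. In both cases
\begin{equation}\label{eq:shift}
\E[k(\xi_t+Y)]=\E[R_t\,k(\xi_t)]
\end{equation}
for all bounded Borel $k$, with $(R_t)$ flat. In the first case $R_t=\exp(yX_t/(\sigma t)-y^2/(2\sigma^2t))$, where $\sigma X$ is the Gaussian part of $\xi$. In the second case $R_t=Z_t/(t\Pi(A))$, where $Z_t$ counts the jumps in $A$ up to time $t$.

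Fix one such $y$ and $\varepsilon\le1/2$, and arrange that $|Y-y|\le\varepsilon$. By \eqref{eq:flat} and \eqref{eq:shift},
\[
\chi_t(x\pm y)\le e^{3\varepsilon}\big(\chi_t(x)+e^{-\delta t}\big)
\]
for all $x$ and all large $t$. Iterate this and use \eqref{eq:subexp}. For every $\eta>0$ we obtain, for all $x$ and all large $t$,
\begin{equation}\label{eq:growth}
\P(\xi_t\in[x,x+1])\le e\,\chi_t(-x)\le C_\eta e^{\eta|x|}\chi_t(0).
\end{equation}

\textbf{Step 3: proof of (1).} By \eqref{eq:growth}, each sequence of times tending to infinity has a subsequence along which $\P(\xi_t\in\cdot)/\chi_t(0)\to Q$ and $\lambda_t\to\lambda$ vaguely. By \eqref{eq:subexp}--\eqref{eq:shift}, the measure $Q$ is invariant under convolution with the law of $Y$. Shrinking $A$ shows that $Q$ is invariant under translation by $y$. These points $y$ generate a dense subgroup of $H$, so $Q$ is $H$-invariant. It is carried by the same coset as $\lambda$, hence is a multiple of $\lambda$. Finally, \eqref{eq:growth} gives $\int e^{-|x|}Q(\D x)=1$, which identifies the multiple.

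If $H=\R$, statement (1) now follows from the portmanteau theorem and \eqref{eq:growth}. If $H=h\Z$, it follows from the convergence of the masses of the individual atoms and \eqref{eq:growth}.

\textbf{Step 4: proof of (2).} Taking $k=\one_{[0,nh)}$ in (1), with $n$ arbitrary, gives $p=o(g_0)$.

Fix $r>0$. Let $Z_t$ now count the jumps of absolute size greater than $1$, and let $\pi_1$ be their rate. Let $\xi'$ be an independent copy of $\xi$ with these jumps removed. Comparing the Poisson laws of $Z_{t+r}$ and $Z_t$ gives
\[
\E[k(\xi_{t+r})]=\E[R_t\,k(\xi_t+\xi'_r)],\qquad R_t:=e^{-\pi_1r}(1+r/t)^{Z_t}.
\]
The family $(R_t)$ is flat, and $\E[e^{|\xi'_r|}]<\infty$.

Take $k(x)=e^{-|x|}$. For $z\in dr+H$, part (1) gives $\chi_t(z)/p(t)=\int e^{-|x|}\lambda_{t+r}(\D x)+o(1)$, and this ratio is at most $Ce^{|z|}$. Since $\xi'_r\in dr+H$, dominated convergence, \eqref{eq:subexp} and \eqref{eq:flat} give $p(t+r)\sim p(t)$.

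Next take $k=\one_{[0,\infty)}$. We have $|\P(\xi_t+z\ge0)-g_0(t)|\le e^{|z|}\chi_t(0)$ and $\chi_t(0)=o(g_0(t))$. So $g_0(t+r)\sim g_0(t)$ in the same way. Both limits are locally uniform in $r$, by the uniform convergence theorem \cite[Theorem 1.2.1]{BGT}.

\textbf{Step 5: proof of (3).} We claim that, for all Borel sets $E$ and all $0<s\le t/2$,
\begin{equation}\label{eq:bridge}
\P(\xi_s\in[0,h),\ \xi_t\in E)\le Cs^{-1/2}\,\P(\xi_t\in E)+e^{-\delta t}.
\end{equation}
If $\sigma>0$, condition on $X_t$ and on the path of $\xi-\sigma X$. This determines $\xi_t$, while $\xi_s$ is Gaussian with variance at least $\sigma^2s/2$. The claim follows.

If $\sigma=0$, choose $l>0$ such that $A:=\{|x|>l\}$ has $\Pi(A)>0$. Condition on the path without its jumps in $A$, on the number $Z_t$ of these jumps up to time $t$, and on their sizes $y_i$, listed in random order. This determines $\xi_t$. Up to an additive constant, $\xi_s$ equals $\sum_iy_i\epsilon_i$, with independent Bernoulli$(s/t)$ variables $\epsilon_i$.

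Write $Q_l(S):=\sup_x\P(S\in[x,x+l])$. The Kolmogorov--Rogozin inequality \cite{Rog} states that, for independent $S_i$,
\[
Q_l\Big(\sum_iS_i\Big)\le C\Big(\sum_i\big(1-Q_l(S_i)\big)\Big)^{-1/2}
\]
with an absolute constant $C$. Here $1-Q_l(y_i\epsilon_i)=s/t$. So the conditional probability of $\{\xi_s\in[0,h)\}$ is at most $C(Z_ts/t)^{-1/2}$. Since $\P(Z_t<t\Pi(A)/2)\le e^{-\delta t}$, this proves \eqref{eq:bridge}.

By (1), $\P(\xi_s\in[0,h))\sim hp(s)$. Taking $E=\R$ and $t\to\infty$ in \eqref{eq:bridge} gives the first inequality of (3). For the other two, take $E=[0,2h)$ and $E=[0,\infty)$, and use the independence of $\xi_s$ and $\xi_t-\xi_s$. The term $e^{-\delta t}$ is absorbed by \eqref{eq:subexp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Proposition~\ref{prop:ratio}, $|g-g_0|\le Cp$ and $g\sim g_0$. Put $g_*:=\min(g,g_0)$, so that $cg_0\le g_*\le g_0$. The functions $g$, $g_0$ and $g_*$ are long-tailed. By Lemma~\ref{lem:volt}(1), so are the densities $m_g$, $m_{g_0}$ and $m_{g_*}$. A monotone function that agrees almost everywhere with a long-tailed one is asymptotic to it. This proves the last assertion of the theorem, and it allows us to replace $f$ and $N$ by these densities.

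Let $\kappa$ be either $g-g_*$ or $g_0-g_*$, and write $m:=m_{g_*}$. Since $0\le\kappa\le Cp$, we have $\int_1^\infty\kappa(s)\D s/s<\infty$, and so $\|m_\kappa\|<\infty$. We shall prove that
\begin{equation}\label{eq:goal}
m_{g_*+\kappa}(t)/m(t)\to\|m_\kappa\|.
\end{equation}
Dividing the two instances of \eqref{eq:goal} then gives the theorem, because
\[
\frac{\|m_{g-g_*}\|}{\|m_{g_0-g_*}\|}=\lim_{q\downarrow0}\frac{\Lc m_g(q)}{\Lc m_{g_0}(q)}=\lim_{q\downarrow0}\phi_+(q,0)\Lc m_g(q).
\]

\textbf{The key inequality.} For $K\ge s_0$, put $\psi(s):=\one_{\{s>K\}}\kappa(s)/s$ and $\eta_K:=\sup_{s>K}p(s)/g_0(s)$. Then $\eta_K\to0$ as $K\to\infty$. We bound $\kappa(s)g_*(t-s)$ for $K<s<t$.
\begin{itemize}
\item If $s\le t/2$, it is at most $Cs^{-1/2}g_0(t)$, by Proposition~\ref{prop:ratio}(3).
\item If $s>t/2$, it is at most $C\eta_Kg_0(s)g_0(t-s)\le C\eta_Kg_0(t)$.
\end{itemize}
Integrating against $\D s/s$, we get, everywhere on $(0,\infty)$,
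\[
\kappa\one_{(K,\infty)}+\psi*g_*\le\varepsilon_Kg_*,\qquad\varepsilon_K:=C(K^{-1/2}+\eta_K).
\]
Write $t=(t-s)+s$ inside the convolution $\psi*m$, and use \eqref{eq:volt} twice. This gives
\begin{equation}\label{eq:key}
t\,(\psi*m)(t)=\big((\kappa\one_{(K,\infty)}+\psi*g_*)*m\big)(t)\le\varepsilon_K(g_**m)(t)=\varepsilon_K\,t\,m(t).
\end{equation}
Hence $\psi^{*n}*m\le\varepsilon_K^nm$ as measures. Since $m_{\kappa\one_{(K,\infty)}}\le\sum_{n\geq0}\psi^{*n}/n!$, it follows that
\begin{equation}\label{eq:upper}
m_{g_*+\kappa}\le e^{\varepsilon_K}\,m*m_{\kappa\one_{(0,K]}}.
\end{equation}

\textbf{Conclusion.} Put $\bar m(t):=m((t-1,t])$. This function is locally bounded and long-tailed. Therefore $\bar m(t-s)\le Ce^s\bar m(t)$ for all $s\ge0$ and all large $t$. The measure $m_{\kappa\one_{(0,K]}}$ has all exponential moments, and its mass is at most $\|m_\kappa\|$. By \eqref{eq:upper} and dominated convergence,
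\[
\limsup_{t\to\infty}\frac{m_{g_*+\kappa}((t-1,t])}{\bar m(t)}\le e^{\varepsilon_K}\|m_\kappa\|.
\]
Fatou's lemma, applied to $m_{g_*+\kappa}=m*m_\kappa$, shows that the lower limit is at least $\|m_\kappa\|$. Let $K\to\infty$. Since both densities are long-tailed, \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $a=\beta+w$ and $k(x)=e^{-wx}G_a(x)$, and let $f$ and $g$ be as in Proposition~\ref{prop:id}. The function $k$ is positive and continuous, and it decays exponentially at both ends. So $g\asymp p$.

By Proposition~\ref{prop:ratio}(3), $\int_1^\infty g(s)\D s/s<\infty$. By parts (2) and (3) of the same proposition, for $K\ge s_0$,
\[
\int_K^{t/2}g(s)g(t-s)\frac{\D s}s\le CK^{-1/2}g(t),\qquad\int_{t/2}^tg(s)g(t-s)\frac{\D s}s\le Ct^{-1/2}g(t).
\]
Thus Lemma~\ref{lem:volt}(2) applies. In the identity $tf(t)=\int_0^tg(t-s)f(s)\D s$, the range $s>K$ is negligible compared with $p(t)$, as $t\to\infty$ and then $K\to\infty$.

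For fixed $s$ and any $z\in ds+H$, Proposition~\ref{prop:ratio} gives $g(t-s)/p(t)\to\int k(x-z)\lambda(\D x)$, boundedly for $s\le K$. We may take $z=\xi_s$. As $f(s)=\E[e^{-w\xi_s}I_s^{-a}]$, we obtain
\begin{equation}\label{eq:Phi}
\frac{tf(t)}{p(t)}\to\int e^{-wx}\Phi(x)\lambda(\D x)<\infty,\qquad\Phi(x):=\int_0^\infty\E[I_s^{-a}G_a(x-\xi_s)]\D s.
\end{equation}
It remains to show that $\Phi$ equals
\[
\widetilde\Phi(x):=\iint(u+e^{-x}v)^{-a}\mu(\D u)\widehat\mu(\D v).
\]

Keep $a$ fixed, let $w$ vary in $(0,a)$, and put $\beta=a-w$. The substitution $s=e^x$ and a classical integral give
\[
\int_\R k(x)\D x=\int_0^\infty\frac{s^{\beta-1}-s^{-w}}{1-s}\D s=\pi(\cot\pi\beta+\cot\pi w)=\frac{\Gamma(\beta)\Gamma(1-\beta)\Gamma(w)\Gamma(1-w)}{\Gamma(a)\Gamma(1-a)}.
\]
Combining this with \eqref{eq:joint} and \eqref{eq:q0}, we find
\[
\int_\R e^{-wx}\Phi(x)\D x=\Lc f(0+)\int_\R k(x)\D x=B(\beta,w)M(\beta)\widehat M(w).
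\]
The function $\widetilde\Phi$ has the same transform, because
\begin{equation}\label{eq:beta}
\int_\R e^{-wx}(u+e^{-x}v)^{-\beta-w}\D x=B(\beta,w)u^{-\beta}v^{-w}.
\end{equation}
So $\Phi=\widetilde\Phi$ almost everywhere. Now $\widetilde\Phi$ increases while $e^{-ax}\widetilde\Phi(x)$ decreases, so $\widetilde\Phi$ is continuous. Since $\Phi$ is monotone, the two functions agree everywhere. Thus \eqref{eq:Phi} is \eqref{eq:local}.
\end{proof}

\section{Proofs on exponential functionals}\label{sec:proofmain}

We need one more lemma, proved in Section~\ref{sec:aux}. For $y\in(0,\infty)^n$ and $z\in\R^n$, write $y^{-z}=\prod_iy_i^{-z_i}$.

\begin{lemma}\label{lem:mellin}
Let $\nu_t$ and $\nu$ be measures on $(0,\infty)^n$, with $\nu\neq0$. Suppose that $\int y^{-z}\D\nu_t\to\int y^{-z}\D\nu<\infty$ for all $z$ in some non-empty open set. Suppose also that $\limsup_t\int y^{-z}\D\nu_t<\infty$ for all $z$ in an open set $O$. Then, for each $z\in O$, the measure $y^{-z}\nu$ is finite and $y^{-z}\nu_t\to y^{-z}\nu$ weakly.
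\end{lemma}

Put $f_{\beta,w}(t):=\E[I_t^{-\beta}J_t^{-w}]$. Two inequalities let us reach large exponents. Let $I'$ and $J'$ be the functionals of $\xi_{1+\cdot}-\xi_1$. Then $I_t=I_1+e^{-\xi_1}I'_{t-1}$ and $J_t\ge J'_{t-1}$. So, for $0<\varepsilon\le\beta$,
\begin{equation}\label{eq:raise1}
f_{\beta,w}(t)\le\E\big[e^{\varepsilon\xi_1}I_1^{-(\beta-\varepsilon)}\big]\,f_{\varepsilon,w}(t-1).
\end{equation}
Splitting at time $t-1$ instead gives, for $0<\varepsilon\le w$,
\begin{equation}\label{eq:raise2}
f_{\beta,w}(t)\le\E\big[e^{-\varepsilon\xi_1}J_1^{-(w-\varepsilon)}\big]\,f_{\beta,\varepsilon}(t-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Case $\theta=0$.} Suppose first that $\xi$ drifts to $+\infty$. Then $N(t)\to\phi_-(0)>0$, and $I_\infty$ has law $\phi_-(0)\mu$. So \eqref{eq:main1} follows by dominated convergence, using Lemma~\ref{lem:mom}.

Otherwise $\xi$ is balanced. For $b\in(0,1)$, apply Theorem~\ref{thm:comp} with $k=G_b$ and $f(t)=\E[I_t^{-b}]$. This is allowed by \eqref{eq:G} and Proposition~\ref{prop:id}. Together with \eqref{eq:LT} and \eqref{eq:q0}, it gives
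\[
\E[I_t^{-b}]/N(t)\to M(b),\qquad 0<b<1.
\]
If $1\le b<1+\theta_+$, choose $\gamma\in(b-1,\theta_+)$ and $0<\varepsilon<\min(\gamma,1)$. Then \eqref{eq:raise1} with $w=0$ and Lemma~\ref{lem:mom} give $\E[I_t^{-b}]=O(N(t-1))=O(N(t))$. Lemma~\ref{lem:mellin} with $O=(0,1+\theta_+)$ now proves \eqref{eq:main1}.

\textbf{Case $\theta>0$.} We work under $\P^*$, so $p$ and $f_{\beta,w}$ refer to this measure. Let $t\to\infty$ with $\lambda_t\to\lambda$ vaguely. Put $\nu_t:=(t/p(t))\,\P^*((I_t,J_t)\in\cdot)$. Let $\nu$ be the image of $\lambda\otimes\mu\otimes\widehat\mu$ under
\[
(x,u,v)\mapsto(u+e^{-x}v,\ e^xu+v).
\]
By Theorem~\ref{thm:local}, the transforms of $\nu_t$ converge to that of $\nu$ on the triangle $\{\beta,w>0,\ \beta+w<1\}$. We claim that they are bounded at each point of
\[
O:=(0,1+\theta_+-\theta)\times(0,1+\theta).
\]
Let $(\beta,w)\in O$, and suppose first that $\beta<1$. Use \eqref{eq:raise2} with $0<\varepsilon<\min(w,\theta,1-\beta)$. The first factor is finite by Lemma~\ref{lem:mom}, applied to $-\xi$ with $\gamma=\theta$, because $\Psi^*(-\theta)=\rho<\infty$. The second factor is $O(p(t)/t)$, by Theorem~\ref{thm:local} and since $p$ is long-tailed.

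If $\beta\ge1$, choose $\gamma\in(\beta-1,\theta_+-\theta)$ and $0<\varepsilon<\min(\gamma,1)$. Then \eqref{eq:raise1} and Lemma~\ref{lem:mom} reduce the claim to the previous case.

Now put $\beta=a-\theta$, so that $(\beta,\theta)\in O$. We have
\[
\E[F(I_t)]=e^{-\rho t}\,\E^*\big[I_t^{-\beta}J_t^{-\theta}\cdot I_t^aF(I_t)\big].
\]
Lemma~\ref{lem:mellin} therefore gives
\begin{equation}\label{eq:pversion}
\frac{te^{\rho t}}{p(t)}\,\E[F(I_t)]\to\iiint e^{-\theta x}F(u+e^{-x}v)\,\lambda(\D x)\mu(\D u)\widehat\mu(\D v).
\end{equation}
If $\lambda_t=\lambda$ for all $t$ considered, Proposition~\ref{prop:ratio}(1) gives
\[
\P(\xi_t\ge0)=e^{-\rho t}\,\E^*[e^{-\theta\xi_t};\xi_t\ge0]\sim C_\lambda e^{-\rho t}p(t).
\]
This proves \eqref{eq:main2}. The last formula of the theorem follows from \eqref{eq:beta}, since $C_\lambda=1/\theta$ in the non-lattice case.

We record one more fact. The logarithm of the integrand in \eqref{eq:beta} is Lipschitz in $x$, uniformly in $u$ and $v$. So its integral against $\lambda$ is within constant factors of its Lebesgue integral. As the transform of $\nu$ is finite on $O$, it follows that $M(\beta)$ and $\widehat M(w)$ are finite for $(\beta,w)\in O$.
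\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Part (1) follows from \eqref{eq:main1} and \eqref{eq:mufact}.

For part (2), substitute $u+e^{-x}v=u/s$ in \eqref{eq:main2}. For bounded continuous $\varphi$ and $F(y)=y^{-a}\varphi(y)$, the triple integral becomes
\[
\widehat M(\theta)\int\!\!\int_0^1\varphi(u/s)\,s^{\beta-1}(1-s)^{\theta-1}\D s\;u^{-\beta}\mu(\D u).
\]
Now normalise and use \eqref{eq:mufact}.

\textbf{Part (3).} If $d=0$, convergence follows from \eqref{eq:main2}. Let $d\ne0$, and suppose that $\Bc_{-a}I_t$ converges. Every coset $x_0+h\Z$ occurs in \eqref{eq:main2}, so the corresponding limit measures are all proportional. For $\beta\in(0,1)$, now a free parameter, put
\[
\Lambda(x_0,\beta):=h\sum_{x\in x_0+h\Z}\iint e^{-\theta x}(u+e^{-x}v)^{-\beta-\theta}\mu(\D u)\widehat\mu(\D v).
\]
By proportionality, $\Lambda$ is a function of $x_0$ times a function of $\beta$. Let $\omega=2\pi/h$. Formula \eqref{eq:beta} also holds for complex exponents with positive real parts. It shows that the ratio of the first to the zeroth Fourier coefficient of $\Lambda(\cdot,\beta)$ is
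\[
\frac{\Gamma(\beta-i\omega)\,\Gamma(\theta+i\omega)\,M(\beta-i\omega)\,\widehat M(\theta+i\omega)}{\Gamma(\beta)\,\Gamma(\theta)\,M(\beta)\,\widehat M(\theta)}.
\]
This ratio does not depend on $\beta$. Its modulus is at most $|\Gamma(\beta-i\omega)|/\Gamma(\beta)$, which tends to $0$ as $\beta\downarrow0$. So the ratio vanishes. Since $M=M_0$ has no zeros in $0<\re z<1$, we get $\widehat M(\theta+i\omega)=0$.

We show that this is impossible. All jumps lie in $h\Z$, so
\begin{equation}\label{eq:nonzero}
\Psi^*(-s-i\omega)=\Psi^*(-s)-i\omega d\ne0,\qquad0\le s\le\theta.
\end{equation}
The function $\widehat M$ is analytic on $0<\re z<1+\theta$, so it satisfies \eqref{eq:rec} with $\Psi^*$. Write $\theta=\theta_0+n$, with $\theta_0\in(0,1]$ and $n$ an integer. By \eqref{eq:rec} and \eqref{eq:nonzero}, $\widehat M$ vanishes at $z=\theta_0+i\omega$. On the other hand,
\[
\widehat M(z)=\frac{\Gamma(1-z)\,W_{0,+}(z)\,\phi_-(1-z)}{W_{0,-}(2-z)},
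\]
by continuity if $\theta_0=1$. Only the factor $\phi_-(1-z)$ could vanish, and only if $\theta_0=1$. But in that case $\phi_+(i\omega)\phi_-(-i\omega)=-\Psi^*(-i\omega)\ne0$. This is a contradiction.

\textbf{The case $0<a\le\theta$.} Take any sequence $t\to\infty$ along which $\lambda_t$ converges. For $F(y)=y^{-a}$, the right-hand side of \eqref{eq:pversion} is infinite, because the integral in $x$ diverges at $-\infty$. Approximating $F$ from below by compactly supported functions gives $te^{\rho t}\E[I_t^{-a}]/p(t)\to\infty$. For fixed $y$ and $b\in(\theta,1+\theta_+)$, however,
\[
\E[I_t^{-a};I_t\le y]\le y^{b-a}\,\E[I_t^{-b}]=O\big(e^{-\rho t}p(t)/t\big).
\]
So $\P(\Bc_{-a}I_t\le y)\to0$ along the sequence. Every sequence of times has a subsequence of this kind, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surv}]
Let $z>0$ and $f(t):=\E[\exp(z\inf_{s\le t}\xi_s)]$. By the Wiener--Hopf factorisation, $\Lc f(q)=1/(\phi_+(q,0)\phi_-(q,z))$. Hence $f(t)\D t$ is a multiple of $m_g$, with $g(t)=\E[\min(1,e^{z\xi_t})]$. Theorem~\ref{thm:comp} gives $f(t)/N(t)\to1/\phi_-(z)$. The extended continuity theorem for Laplace transforms completes the proof.
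\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The process is balanced. Since it drifts to $-\infty$, we have $\int_1^\infty g_0(s)\D s/s<\infty$. The measure $m:=m_{g_0}$ has mass $1/\phi_+(0)$, and $m(t)\sim N(t)$.

(1) As $g_0$ is long-tailed, $\int_{[0,K]}g_0(t-s)m(\D s)\sim m([0,K])g_0(t)$. If \eqref{eq:S} holds, then \eqref{eq:volt} and Lemma~\ref{lem:volt}(2) give $tm(t)\sim\|m\|g_0(t)$. Conversely, this last relation and \eqref{eq:volt} give
\[
\frac1{g_0(t)}\int_K^tg_0(t-s)m(s)\D s\to m((K,\infty)).
\]
Since $m(s)\ge cg_0(s)/s$ for large $s$, condition \eqref{eq:S} follows.

(2) Split the integral in \eqref{eq:S} at $t/2$. After division by $g_0(t)$, it is at most
\[
C\int_K^\infty g_0(s)\frac{\D s}s+\frac Ct\int_0^{t/2}g_0(s)\D s.
\]
The second term tends to $0$ as $t\to\infty$, and the first as $K\to\infty$.

(3) The $n$th derivative of $\phi_+(\cdot,0)$ is integrable at $0$, so the lower ones are bounded there. Differentiating \eqref{eq:N} $n$ times, we get
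\[
\int_0^\infty e^{-qt}t^nN(t)\D t\sim\frac{q^{\gamma-1}\ell(1/q)}{\phi_+(0)^2},\qquad q\downarrow0.
\]
Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} gives
\[
\int_0^xt^nN(t)\D t\sim\frac{x^{1-\gamma}\ell(x)}{\Gamma(2-\gamma)\phi_+(0)^2}.
\]
Substitute $s=t^{n+1}$ and apply the monotone density theorem \cite[Theorem 1.7.2]{BGT}.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
The lemma is close to \cite[Theorem 2.18]{PS}, and we give a direct proof. Let $T_x:=\inf\{s:\xi_s>x\}$. Every L\'evy process satisfies $\P(T_1\le s)\le Cs$, as one sees by removing the large jumps and applying Doob's inequality.

Let $t\le1$, $y<1/e$ and $x=\log(1/y)$. If $I_t<ty$, then $T_1\le ey$ and $T_x\le1$. Apply the Esscher transform $\P^{(\gamma)}$ at the stopping time $T_x\ge T_1$. This gives
\[
\P(I_t<ty)\le e^{|\Psi(\gamma)|}e^{-\gamma x}\,\P^{(\gamma)}(T_1\le ey)\le Cy^{1+\gamma},
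\]
which proves the first claim. For the second, apply the first under $\P^{(\varepsilon)}$, with $\gamma-\varepsilon$ and $b-\varepsilon$ in place of $\gamma$ and $b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volt}]
Write $m=m_g$. Since $0$ belongs to the support of $m$, formula \eqref{eq:volt} shows that $m(t)>0$.

(1) Fix $K\ge2$, and put $D(t):=m([t-K,t+K])$. If $|u-t|\le K$ and $s<\min(u,t-1)$, then $g(u-s)\le C_Kg(t-s)$. So \eqref{eq:volt} gives
\[
u\,m(u)\le C_K\,t\,m(t)+CD(t).
\]
Integrating over $u\in[t-K,t+K]$, we get $(t-K)D(t)\le2K(C_Ktm(t)+CD(t))$. Hence $D(t)=O(m(t))$. Therefore, uniformly in $|r|\le1$,
\[
(t+r)m(t+r)=\int_{[0,t-K)}g(t+r-s)\,m(\D s)+O(m(t)).
\]
In this integral $t-s>K$, so $g(t+r-s)/g(t-s)$ is uniformly close to $1$ when $K$ is large. Compare with $r=0$, and let $t\to\infty$ and then $K\to\infty$.

(2) We have $\|m\|=\exp\int_0^\infty(1-e^{-s})g(s)\D s/s<\infty$. Put $A(t):=\sup_{1\le s\le t}sm(s)/g(s)$, which is finite by \eqref{eq:volt}. For $K\ge1$,
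\begin{equation}\label{eq:A}
\int_{(K,t)}g(t-s)\,m(\D s)\le A(t)\int_K^tg(s)g(t-s)\frac{\D s}s.
\end{equation}
By \eqref{eq:S}, we can fix $K$ so that the last integral is at most $g(t)/2$ for large $t$. The contribution of $[0,K]$ to \eqref{eq:volt} is at most $C_Kg(t)$. Thus $tm(t)/g(t)\le C_K+A(t)/2$ for large $t$, and so $A$ is bounded. The claim now follows from \eqref{eq:A} and \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mellin}]
Pass to logarithmic coordinates. The continuity theorem for moment generating functions gives weak convergence of $y^{-z}\nu_t$ at any point $z$ of the first open set. Hence $\nu_t\to\nu$ vaguely. For $z\in O$, the bounds at the points $z\pm\delta e_i$, with $\delta$ small and $e_i$ the coordinate vectors, show that the measures $y^{-z}\nu_t$ are bounded and tight as $t\to\infty$. Their vague convergence is therefore weak convergence.
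\end{proof}

\end{document}
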